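\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools,upgreek}
\usepackage{fullpage,hyperref}

\newcommand{\bs}{\boldsymbol}
\newcommand{\cl}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\A}{\bs A}
\newcommand{\I}{\bs I}
\newcommand{\bL}{\bs L}
\newcommand{\bPhi}{\bs\Phi}
\newcommand{\bSig}{\bs\Sigma}
\newcommand{\bell}{\bs\ell}
\newcommand{\bzeta}{\bs\zeta}
\newcommand{\bbeta}{\bs\beta}
\newcommand{\bth}{\bs\theta}
\newcommand{\be}{\bs e}
\newcommand{\bu}{\bs u}
\newcommand{\bv}{\bs v}
\newcommand{\bw}{\bs w}
\newcommand{\bz}{\bs z}
\newcommand{\vone}{\bs 1}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
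\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{\bf One Isometry Suffices: a Short Convergence Proof\\
for Non-Convex Blind Gain Calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blind gain calibration is the joint recovery of a signal and of the unknown
gains of the sensors that measured it. Cambareri and Jacques proved that, for
sub-Gaussian sensing vectors and gains close to one, projected gradient descent
solves this bilinear problem at a linear rate, from a number of observations
proportional (up to $\log$ factors) to the number of unknowns. We give a short
proof of their theorem, with and without subspace priors. It uses a single
random event, namely that the Jacobian of the sensing model at the true signal
and at \emph{unit} gains is nearly an isometry. On this event, three algebraic
identities control both the initialisation and every descent step. The
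probability of the event is bounded directly from the Golden--Thompson
inequality, with no covering, truncation or appeal to matrix Bernstein's
inequality. The same argument covers bounded noise, saves a $\log$ factor and
removes two side conditions.

\medskip
\noindent{\em Keywords: Blind calibration, projected gradient descent, bilinear
inverse problems, matrix concentration.}
\end{abstract}

\section{Introduction}

A sensor array rarely has exactly the gains it was designed with. When no
reference signal is available to measure them, the gains must be estimated
together with the signal, and the least-squares formulation of this task is
non-convex. Cambareri and Jacques~\cite{CJ} showed that under random sensing it
is nevertheless solved by back-projecting the data and then running projected
gradient descent. Their main result is~\cite[Thm.~4.1]{CJ}; it contains the case
without priors~\cite[Thm.~3.1]{CJ} and has a noisy
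counterpart~\cite[Thm.~5.1]{CJ}. In this paper we derive all three from one
short argument.

\subsection{Sensing Model}

The following definition gathers the models of~\cite{CJ}.

\begin{definition}[Sensing Model with Unknown Gains]\label{def:model}
Let $\bs Z\in\R^{n\times k}$ and
$\bs B=(\vone_m/\sqrt m,\ \bs B^\perp)\in\R^{m\times h}$ be known matrices with
orthonormal columns, and let $\rho\in[0,1)$. The unknowns are a fixed signal
$\bs x=\bs Z\bz\neq\bs 0$ and fixed gains $\bs g=\bs B\bs b$, where $\bs b$
belongs to
\[
\cl B_\rho\coloneqq\{\bbeta\in\R^h:\ \beta_1=\sqrt m,\
\|\bs B\bbeta-\vone_m\|_\infty\le\rho\}.
\]
We observe the $p$ snapshots
\[
\bs y_l=\diag(\bs g)\A_l\bs x+\bs\nu_l\in\R^m,\qquad l\in[p].
\]
The entries of the matrices $\A_l\in\R^{m\times n}$ are i.i.d., centred, of unit
variance and of sub-Gaussian norm $\alpha$. The noise is arbitrary, and its level
is $\sigma\coloneqq(\frac1{mp}\sum_l\|\bs\nu_l\|^2)^{1/2}$.
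\end{definition}

The condition $\beta_1=\sqrt m$ sets the mean gain to one, which removes the
scaling ambiguity between $\bs x$ and $\bs g$. The coherence $\upmu_{\max}$ of
$\bs B$ enters only through
\[
M\coloneqq\upmu_{\max}^2h=m\max_{i\in[m]}\|\bs B^\top\bs c_i\|^2\in[h,m].
\]
The model without priors is the case $k=n$ and $h=M=m$.

\subsection{Relation to Prior Works}

\noindent{\em Cambareri and Jacques~\cite{CJ}:} \ The algorithm and the theorem
are theirs, and theirs is the only earlier proof that we know of. It follows the
scheme of Cand\`es, Li and Soltanolkotabi~\cite{CLS}: an initialisation bound,
then curvature and Lipschitz bounds for the gradient. These rest on three
concentration results~\cite[Props.~A.2, A.4 and~A.6]{CJ}. The first is proved by
truncation and a covering of two sets. The second uses matrix Bernstein's
inequality. The third splits an operator into three parts, and needs the first
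two results and a further use of that inequality. The proof requires
$n\gtrsim t\log(mp)$ and, for Bernoulli entries, a restriction on the direction
of $\bs x$. We use none of these intermediate results.

\medskip
\noindent{\em Ahmed, Recht and Romberg~\cite{ARR}; Li, Ling, Strohmer and
Wei~\cite{LLSW}:} \ These works treat Gaussian blind deconvolution, by convex
programming and by regularised gradient descent respectively. The near-isometry
of the sensing operator on the tangent space at a rank-one matrix is a key step
in~\cite{ARR}, and~\cite[Prop.~A.6]{CJ} adapts it to the tangent space at
$\bs x\bs g^\top$. Our random event is a property of the same kind, placed at
$\bs x\vone_m^\top$ instead.

\medskip
\noindent{\em Ling and Strohmer~\cite{LS}:} \ They solve self-calibration by
linear least squares in the inverse gains, for arbitrary non-zero gains. In the
absence of priors, the block matrix analysed in~\cite[Sec.~5.1]{LS} is essentially
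our matrix $\bL$ below, up to signs and scaling. Their results concern a different
algorithm, with Gaussian or structured sensing matrices.

\medskip
\noindent{\em General Techniques:} \ Our descent estimate is a variant of the
monotonicity argument of Hanke, Neubauer and Scherzer~\cite{HNS} for the Landweber
iteration under a tangential cone condition. Our concentration estimate uses the
matrix Laplace transform method of Ahlswede and Winter~\cite{AW}, in the spirit of
Oliveira~\cite{Oli} and Tropp~\cite{Tro}. In particular, Prop.~\ref{prop:replace}
is a weak form of~\cite[Cor.~3.3]{Tro} that does not need Lieb's theorem, and the
moment condition we verify is of the type in~\cite[Thm.~6.2]{Tro}. We claim no
novelty for these techniques.

\subsection{Main Contributions and Outline}

Our contribution is the reduction of the whole analysis to one matrix $\bL$, the
Jacobian of the sensing model at the true signal and unit gains. The noiseless
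data are \emph{exactly} the image of the solution under $\bL$, so the
back-projection is one block of the Gram matrix of $\bL$ applied to the solution.
At any feasible point, the noiseless residual is the image of the error under
$\bL$, up to a term of relative size $\cl O(\rho)$. It is therefore enough that
$\bL$ be nearly an isometry. Its rows are independent, and are treated whole by a
single moment computation.

The resulting Thm.~\ref{thm:main} needs $mp\gtrsim t\delta^{-2}(k+M)\log(mp)$
observations, which is one $\log$ factor fewer than in~\cite{CJ}. It allows steps
of order $1/M$ rather than $1/m$, and its squared error under noise is of order
$\sigma^2$ rather than $\sigma\|\bs x\|$. It places no condition on $n$ or on the
direction of $\bs x$.

Sec.~\ref{sec:geom} introduces $\bL$ and its properties. Sec.~\ref{sec:pgd} states
the algorithm and its guarantees. The appendices contain all the proofs.

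\subsection{Notation and Conventions}

We write $[m]=\{1,\dots,m\}$, $\bs c_i$ for the canonical basis vectors, $\vone$
for a vector of ones, $\odot$ for the entrywise product and $\preceq$ for the
semidefinite order. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for
matrices, and $\cl P_{\cl C}$ is the Euclidean projection on a closed convex set
$\cl C$. We set $N\coloneqq mp$ and $d\coloneqq k+h-1$. On $\R^N$ we use the
averaged inner product $\langle\bs r,\bs r'\rangle_N\coloneqq\bs r^\top\bs r'/N$
and its norm $\|\cdot\|_N$. For a random variable $X$, we let
$\|X\|_{L^q}\coloneqq(\Ex|X|^q)^{1/q}$; its sub-Gaussian norm is
$\sup_{q\ge1}q^{-1/2}\|X\|_{L^q}$. The constant $K\ge1$, defined
in~\eqref{eq:subg}, depends only on $\alpha$, and so may the constants hidden in
$\gtrsim$.

\section{A Linearised View of Blind Calibration}\label{sec:geom}

\subsection{The Blind Calibration Problem}

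Following~\cite{CJ}, we minimise over $\R^k\times\cl B_\rho$ the objective
\[
f(\bzeta,\bbeta)\coloneqq\tfrac1{2mp}\textstyle\sum_{l=1}^p
\|\diag(\bs B\bbeta)\A_l\bs Z\bzeta-\bs y_l\|^2,
\]
and we measure the distance to the solution by
\[
\Delta(\bzeta,\bbeta)\coloneqq\|\bzeta-\bz\|^2
+\tfrac{\|\bz\|^2}{m}\|\bbeta-\bs b\|^2 .
\]

It is convenient to choose coordinates in which $\Delta$ is a squared Euclidean
distance. We assume $\|\bz\|=1$, which loses no generality (see
Sec.~\ref{sec:algo}), and write
\[
\bbeta=\sqrt m\,(1,\bth),\qquad \bs b=\sqrt m\,(1,\bth^\star),\qquad
\bw\coloneqq(\bzeta,\bth),\qquad \bw^\star\coloneqq(\bz,\bth^\star)\in\R^d .
\]
Then $\Delta=\|\bw-\bw^\star\|^2$. Stack the snapshots and the noise into
$\bs y,\bs\nu\in\R^N$, so that $\|\bs\nu\|_N=\sigma$. Stack the matrices
$\A_l\bs Z$ into $\A\in\R^{N\times k}$, and $p$ copies of $\sqrt m\,\bs B^\perp$
into $\bPhi\in\R^{N\times(h-1)}$. Denote the rows of $\A$ and $\bPhi$ by
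$\bs a_s^\top$ and $\bs\phi_s^\top$, $s\in[N]$. The orthonormality of $\bs B$ and
the definition of $M$ give
\begin{equation}\label{eq:phi}
\textstyle\sum_s\bs\phi_s=\bs 0,\qquad
\sum_s\bs\phi_s\bs\phi_s^\top=N\I_{h-1},\qquad \|\bs\phi_s\|^2\le M-1 .
\end{equation}
The constraint $\bbeta\in\cl B_\rho$ becomes
$\bw\in\cl C\coloneqq\{(\bzeta,\bth):\|\bPhi\bth\|_\infty\le\rho\}$, and
\[
f(\bw)=\tfrac12\|F(\bw)-\bs y\|_N^2,\qquad
F(\bw)\coloneqq(\vone+\bPhi\bth)\odot\A\bzeta,\qquad
\bs y=F(\bw^\star)+\bs\nu .
\]

\subsection{The Jacobian at Unit Gains}

The Jacobian of $F$ at $\bw$ acts on $\be=(\bu,\bv)\in\R^k\times\R^{h-1}$ by
\[
\bs J_{\bw}\be=(\vone+\bPhi\bth)\odot\A\bu+\bPhi\bv\odot\A\bzeta .
\]
We let $\bL\coloneqq\bs J_{(\bz,\bs 0)}$, that is,
$\bL\be=\A\bu+\bPhi\bv\odot\A\bz$.

\begin{proposition}[Three Identities]\label{prop:id}
For every $\bw=(\bzeta,\bth)$, with $\be=(\bu,\bv)\coloneqq\bw-\bw^\star$,
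\begin{align}
F(\bw^\star)&=\bL\bw^\star,\label{eq:id1}\\
F(\bw)-F(\bw^\star)&=\bL\be+\bPhi\bth\odot\A\bu,\label{eq:id2}\\
\bs J_{\bw}\be&=F(\bw)-F(\bw^\star)+\bPhi\bv\odot\A\bu.\label{eq:id3}
\end{align}
\end{proposition}

On $\cl C$, both remainders are $\A\bu$ multiplied entrywise by numbers of modulus
at most $2\rho$. Since $\A\bu=\bL(\bu,\bs 0)$, they are controlled by $\bL$ as
well. The next proposition is thus the only probabilistic statement that we need.

\begin{proposition}[Near-Isometry at Unit Gains]\label{prop:iso}
Let $\bs S\coloneqq\bL^\top\bL/N$. For $\delta\in(0,1)$, the event
$\cl E\coloneqq\{\|\bs S-\I_d\|\le\delta/2\}$ fails with probability at most
\[
2d\exp\Big(-\frac{\delta^2N}{288K^2(k+M)}\Big).
\]
\end{proposition}

\section{Blind Calibration by Projected Gradient Descent}\label{sec:pgd}

\subsection{Descent Algorithm}\label{sec:algo}

We analyse~\cite[Alg.~2]{CJ} with the fixed steps prescribed in its convergence
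theorem. Given $\mu>0$, it reads
\begin{equation}\label{eq:alg}
\begin{aligned}
\bzeta_0&\coloneqq\tfrac1{mp}\textstyle\sum_l(\A_l\bs Z)^\top\bs y_l,&\qquad
\bzeta_{j+1}&\coloneqq\bzeta_j-\mu\nabla_{\bzeta}f(\bzeta_j,\bbeta_j),\\
\bbeta_0&\coloneqq(\sqrt m,\bs 0),&
\bbeta_{j+1}&\coloneqq\cl P_{\cl B_\rho}\big(\bbeta_j-\mu\tfrac{m}{\|\bz\|^2}
\nabla^\perp_{\bbeta}f(\bzeta_j,\bbeta_j)\big),
\end{aligned}
\end{equation}
where $\nabla^\perp_{\bbeta}f$ is $\nabla_{\bbeta}f$ with its first entry set to
zero. When $\bs Z=\I_n$ and $h=m$, the orthogonal change of variable
$\bs\gamma=\bs B\bbeta$ turns~\eqref{eq:alg} into~\cite[Alg.~1]{CJ}.

Dividing the signal and the noise by $\|\bz\|$ divides every $\bzeta_j$ by
$\|\bz\|$, leaves every $\bbeta_j$ unchanged, and divides $\Delta$ by $\|\bz\|^2$.
This justifies the normalisation $\|\bz\|=1$. Under it, since
$\nabla^\perp_{\bbeta}f=(0,\nabla_{\bth}f)/\sqrt m$, the algorithm is
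\[
\bw_0=(\A^\top\bs y/N,\ \bs 0),\qquad
\bw_{j+1}=\cl P_{\cl C}\big(\bw_j-\mu\nabla f(\bw_j)\big).
\]

\subsection{Convergence Guarantees}

Fix
\begin{equation}\label{eq:par}
\delta\in(0,\tfrac14],\qquad\rho\in[0,\tfrac18],\qquad
\eta_\star\coloneqq1-\delta-4\rho\ge\tfrac14 .
\end{equation}
The next two propositions are deterministic. Both assume~\eqref{eq:par} and
$\|\bz\|=1$.

\begin{proposition}[Accuracy of the Back-Projection]\label{prop:init}
On $\cl E$, we have $\|\bw_0-\bw^\star\|^2\le(\delta+2\sigma)^2+\rho^2$.
\end{proposition}

\begin{proposition}[Contraction of One Step]\label{prop:step}
On $\cl E$, let $\bw=(\bzeta,\bth)\in\cl C$ with
$\|\bzeta\|\le\frac43(1+2\sigma)$, and let $0<\mu\le[4M(1+2\sigma)^2]^{-1}$. Then
\[
\|\cl P_{\cl C}(\bw-\mu\nabla f(\bw))-\bw^\star\|^2
\le(1-\eta_\star\mu)\|\bw-\bw^\star\|^2+\mu\sigma^2 .
\]
\end{proposition}

An induction then gives the theorem, which we state for arbitrary $\|\bz\|$.

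\begin{theorem}[Linear Convergence and Stability]\label{thm:main}
In the model of Def.~\ref{def:model}, assume~\eqref{eq:par}, let $t\ge1$, and
suppose that
\begin{equation}\label{eq:sample}
mp\ \ge\ 600K^2\,t\,\delta^{-2}(k+\upmu_{\max}^2h)\log(mp).
\end{equation}
With probability at least $1-2(mp)^{-t}$, for every noise, every step size
$0<\mu\le[4M(1+2\sigma/\|\bz\|)^2]^{-1}$ and every $j\ge0$, the
iterates~\eqref{eq:alg} satisfy
\begin{equation}\label{eq:main}
\Delta(\bzeta_j,\bbeta_j)\le(1-\eta_\star\mu)^j
\big[(\delta\|\bz\|+2\sigma)^2+\rho^2\|\bz\|^2\big]+\sigma^2/\eta_\star .
\end{equation}
\end{theorem}

The results of Cambareri and Jacques are special cases.

\begin{corollary}[{\cite[Thms.~3.1, 4.1 and 5.1]{CJ}}]\label{cor:CJ}
Let $\delta\in(0,1)$, $t\ge1$, $\rho<\frac{1-4\delta}{31}$ and
$\eta\coloneqq1-31\rho-4\delta$, and suppose that
\begin{equation}\label{eq:sampleCJ}
mp\gtrsim t\,\delta^{-2}(k+\upmu_{\max}^2h)\log^2(m(p+n))\log(1/\delta).
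\end{equation}
With probability at least $1-2(mp)^{-t}$, the following hold for all $j\ge0$.
\begin{itemize}
\item[(i)] If $\sigma=0$ and $0<\mu<\frac{\eta}{4m}$, then
$\Delta(\bzeta_j,\bbeta_j)\le(1-\eta\mu)^j(\delta^2+\rho^2)\|\bz\|^2$.
\item[(ii)] If $0<\sigma\lesssim\|\bz\|$ and
$0<\mu<\frac{\eta}{36m}\min(1,\|\bz\|^2/\sigma^2)$, then
$\Delta(\bzeta_j,\bbeta_j)\lesssim(1-\eta\mu)^j\|\bz\|^2+\sigma\|\bz\|/\eta$.
\end{itemize}
\end{corollary}

These ranges of $\mu$ contain the ones obtained in the proofs of~\cite{CJ}, where
the constants $4$ and $36$ are $400$ and $800$.

\begin{remark}
The factor $t$ in~\eqref{eq:sampleCJ} is displayed in~\cite[Thm.~3.1]{CJ} and in
the proof of~\cite[Prop.~4.2]{CJ}. It is not displayed
in~\cite[Thms.~4.1 and 5.1]{CJ}, where the implied constant must be read as
depending on $t$. To see that this is necessary, let the entries be $0$ with
probability $\frac12$ and $\pm\sqrt2$ with probability $\frac14$ each. Take
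$k=h=p=1$, $\bs x=\bs c_1$, $\rho=0$, $\delta=\frac18$, $t=m$ and $n=m^2$. For
large $m$, both $n\gtrsim t\log(mp)$ and~\eqref{eq:sampleCJ} without its factor
$t$ hold. Yet $\A=\bs 0$ with probability $2^{-m}\gg(mp)^{-t}$, and then
$\bzeta_j=\bs 0$ for all $j$.
\end{remark}

\section{Conclusion}

The convergence theorem of Cambareri and Jacques, and its stability to noise,
follow from the near-isometry of one matrix with independent rows. The
distribution of the sensing vectors is used only in Prop.~\ref{prop:iso}, so any
other ensemble for which $\cl E$ is likely inherits the same guarantee. As
in~\cite{CJ}, the analysis is limited to fixed steps and to moderate $\rho$. It
does not explain the convergence observed there for $\rho$ close to one.

\appendix
\section*{Appendices}

\section{Technical Tools}

Besides elementary inequalities and the non-expansiveness of projections on closed
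convex sets, we use two classical facts. First, linear forms in independent
centred sub-Gaussian variables are sub-Gaussian~\cite[Lemma~5.9]{Ver}. Precisely,
there is $K\ge1$, depending only on $\alpha$, such that every row $\bs a^\top$ of
every $\A_l$ satisfies
\begin{equation}\label{eq:subg}
\|(\bs a^\top\bs\xi)^2\|_{L^q}\le Kq\,\|\bs\xi\|^2=Kq\,\Ex(\bs a^\top\bs\xi)^2
\qquad\text{for all }\bs\xi\in\R^n,\ q\ge1 .
\end{equation}
Second, the Golden--Thompson inequality~\cite[Sec.~IX.3]{Bha} states that
$\tr\exp(\bs H+\bs Y)\le\tr[\exp(\bs H)\exp(\bs Y)]$ for symmetric matrices $\bs H$
and $\bs Y$. We use it through the following consequence.

\begin{proposition}[Replacing One Summand]\label{prop:replace}
Let $\bs H,\bs G$ be fixed symmetric matrices, and let $\bs Y$ be a random
symmetric matrix with $\Ex\exp(\bs Y)\preceq\I+\bs G$. Then
$\Ex\tr\exp(\bs H+\bs Y)\le\tr\exp(\bs H+\bs G)$.
\end{proposition}

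\begin{proof}
Let $(\bs\xi_i)$ be an orthonormal eigenbasis of $\bs H$, with eigenvalues
$(\lambda_i)$. By Golden--Thompson and $1+x\le\exp(x)$,
\[
\Ex\tr\exp(\bs H+\bs Y)
\le\sum_i\exp(\lambda_i)\,(1+\bs\xi_i^\top\bs G\bs\xi_i)
\le\sum_i\exp\big(\bs\xi_i^\top(\bs H+\bs G)\bs\xi_i\big).
\]
By Jensen's inequality in an eigenbasis of $\bs H+\bs G$, the $i$-th term is at
most $\bs\xi_i^\top\exp(\bs H+\bs G)\bs\xi_i$.
\end{proof}

\section{Proofs on the Jacobian at Unit Gains}

\begin{proof}[Proof of Prop.~\ref{prop:id}]
Both sides of~\eqref{eq:id1} equal $\A\bz+\bPhi\bth^\star\odot\A\bz$. Substituting
$\bzeta=\bz+\bu$ and $\bth^\star=\bth-\bv$ gives
\[
F(\bw)-F(\bw^\star)=(\vone+\bPhi\bth)\odot\A\bu+\bPhi\bv\odot\A\bz .
\]
Comparing this with the formulas for $\bL\be$ and $\bs J_{\bw}\be$
gives~\eqref{eq:id2} and~\eqref{eq:id3}.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:iso}]
The rows $\bell_s=(\bs a_s,\ (\bs a_s^\top\bz)\bs\phi_s)$ of $\bL$ are
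independent, and $N\bs S=\sum_s\bell_s\bell_s^\top$. Since
$\Ex\,\bs a_s\bs a_s^\top=\I_k$ and $\|\bz\|=1$, \eqref{eq:phi} gives
\[
\bSig_s\coloneqq\Ex\,\bell_s\bell_s^\top=
\begin{pmatrix}\I_k&\bz\bs\phi_s^\top\\
\bs\phi_s\bz^\top&\bs\phi_s\bs\phi_s^\top\end{pmatrix},\qquad
\sum_s\bSig_s=N\I_d,\qquad\tr\bSig_s\le D\coloneqq k+M .
\]

\noindent{\em Step 1: One Row.} \ For $\be=(\bu,\bv)$, the variable
$\bell_s^\top\be=\bs a_s^\top(\bu+(\bs\phi_s^\top\bv)\bz)$ is a linear form in one
row of one $\A_l$. So~\eqref{eq:subg} gives
$\|(\bell_s^\top\be)^2\|_{L^q}\le Kq\,\be^\top\bSig_s\be$. Summing over the
canonical basis of $\R^d$, the triangle inequality gives
$\|\,\|\bell_s\|^2\|_{L^q}\le KqD$. By H\"older's inequality and $q^q\le3^qq!$,
for every integer $q\ge2$,
\[
\be^\top\Ex\big[(\bell_s\bell_s^\top)^q\big]\be
=\Ex\big[\|\bell_s\|^{2(q-1)}(\bell_s^\top\be)^2\big]
\le(KqD)^{q-1}Kq\,\be^\top\bSig_s\be
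\le q!\,\frac{(3KD)^q}{D}\,\be^\top\bSig_s\be .
\]
Let $V\coloneqq18K^2D$ and $|\tau|\le1/V$, so that $3KD|\tau|\le\frac12$. Summing
the exponential series,
\[
\Ex\exp(\tau\bell_s\bell_s^\top)
\preceq\I_d+\tau\bSig_s+\frac1D\sum_{q\ge2}(3KD|\tau|)^q\,\bSig_s
\preceq\I_d+(\tau+V\tau^2)\bSig_s .
\]

\noindent{\em Step 2: All Rows.} \ For $s=1,\dots,N$ in turn, condition on the
other rows and use Prop.~\ref{prop:replace} to replace $\tau\bell_s\bell_s^\top$ by
$(\tau+V\tau^2)\bSig_s$. This yields
$\Ex\tr\exp(\tau N\bs S)\le\tr\exp((\tau+V\tau^2)N\I_d)$, that is,
\[
\Ex\tr\exp\big(\tau N(\bs S-\I_d)\big)\le d\exp(V\tau^2N).
\]
If $\cl E$ fails, then $\bs S-\I_d$ has an eigenvalue of modulus larger than
$\delta/2$. The trace on the left then exceeds $\exp(|\tau|N\delta/2)$ for one of
the two values $\tau=\pm\delta/(4V)$. By Markov's inequality, this has probability
at most $2d\exp(-\delta^2N/(16V))$.
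\end{proof}

\section{Proofs on the Convergence Guarantees}

On $\cl E$, with $\lambda^2\coloneqq\frac98\ge1+\frac\delta2$, we have for all
$\be\in\R^d$ and $\bu\in\R^k$
\begin{equation}\label{eq:iso}
(1-\tfrac\delta2)\|\be\|^2\le\|\bL\be\|_N^2\le\lambda^2\|\be\|^2,\qquad
\|\A\bu\|_N=\|\bL(\bu,\bs 0)\|_N\le\lambda\|\bu\| .
\end{equation}

\begin{proof}[Proof of Prop.~\ref{prop:init}]
By~\eqref{eq:phi}, $\|\bth^\star\|=\|\bPhi\bth^\star\|_N\le\rho$, and so
$\|\bw^\star\|\le2$. The first $k$ columns of $\bL$ form $\A$, and
$\bs y=\bL\bw^\star+\bs\nu$ by~\eqref{eq:id1}. Hence $\bzeta_0-\bz$ is the sum of
$\A^\top\bs\nu/N$ and of the first block of $(\bs S-\I_d)\bw^\star$. Their norms
are at most $\lambda\sigma\le2\sigma$ and $\delta$, respectively. Since
$\bth_0=\bs 0$, the claim follows.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:step}]
Put
\[
\be=(\bu,\bv)\coloneqq\bw-\bw^\star,\qquad
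\bs r\coloneqq F(\bw)-F(\bw^\star),\qquad
\tilde{\bs r}\coloneqq\bs r-\bs\nu,\qquad
\bs q\coloneqq\bPhi\bv\odot\A\bu .
\]
The gradient $\nabla f=\nabla f(\bw)$ satisfies
$\langle\nabla f,\be'\rangle=\langle\tilde{\bs r},\bs J_{\bw}\be'\rangle_N$ for all
$\be'=(\bu',\bv')$. Let $R\coloneqq\frac43(1+2\sigma)$, which bounds both $1+\rho$
and $\|\bzeta\|$. By~\eqref{eq:phi}, \eqref{eq:iso} and Cauchy--Schwarz,
\[
\|\bs J_{\bw}\be'\|_N
\le(1+\rho)\|\A\bu'\|_N+\|\bPhi\bv'\|_\infty\|\A\bzeta\|_N
\le\lambda R\big(\|\bu'\|+\sqrt{M-1}\,\|\bv'\|\big)
\le\lambda R\sqrt M\,\|\be'\| .
\]
As $\lambda^2R^2M=2M(1+2\sigma)^2\le1/(2\mu)$, we obtain
$\mu\|\nabla f\|^2\le\frac12\|\tilde{\bs r}\|_N^2$. Next, $\bs J_{\bw}\be=\bs r+\bs q$
by~\eqref{eq:id3}, and $\|\bs r-\tilde{\bs r}\|_N=\sigma$, so
\[
2\langle\nabla f,\be\rangle
=2\langle\tilde{\bs r},\bs r\rangle_N+2\langle\tilde{\bs r},\bs q\rangle_N
\ge\big(\|\tilde{\bs r}\|_N^2+\|\bs r\|_N^2-\sigma^2\big)
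-\big(\tfrac12\|\tilde{\bs r}\|_N^2+2\|\bs q\|_N^2\big).
\]
Combining these two bounds, the terms in $\tilde{\bs r}$ cancel:
\[
\|\be-\mu\nabla f\|^2
\le\|\be\|^2-\mu\big(\|\bs r\|_N^2-2\|\bs q\|_N^2\big)+\mu\sigma^2 .
\]
Since $\bw,\bw^\star\in\cl C$, we have $\|\bPhi\bth\|_\infty\le\rho$ and
$\|\bPhi\bv\|_\infty\le2\rho$. By~\eqref{eq:id2}, \eqref{eq:iso} and
$\rho\le\frac18$,
\begin{align*}
\|\bs r\|_N^2-2\|\bs q\|_N^2
&\ge\|\bL\be\|_N^2-2\rho\|\bL\be\|_N\|\A\bu\|_N-8\rho^2\|\A\bu\|_N^2\\
&\ge\big(1-\tfrac\delta2-\tfrac94\rho-9\rho^2\big)\|\be\|^2
\ \ge\ \eta_\star\|\be\|^2 .
\end{align*}
Finally, $\cl P_{\cl C}$ is non-expansive and fixes $\bw^\star$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
We may assume $\|\bz\|=1$, and also $N\ge2$ since the claim is void otherwise.
Then~\eqref{eq:sample} implies $d\le k+M\le N$, and by Prop.~\ref{prop:iso} the
event $\cl E$ fails with probability at most $2N\cdot N^{-2t}\le2N^{-t}$. Suppose
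that $\cl E$ holds.

Let $\kappa^2\coloneqq(\delta+2\sigma)^2+\rho^2$ and
$\Delta_j\coloneqq\|\bw_j-\bw^\star\|^2$. By~\eqref{eq:par},
$\kappa\le\sqrt{\delta^2+\rho^2}+2\sigma\le\frac13+2\sigma$ and
$\sigma^2\le\kappa^2/4\le\eta_\star\kappa^2$. All iterates lie in $\cl C$, and
$\Delta_0\le\kappa^2$ by Prop.~\ref{prop:init}. If $\Delta_j\le\kappa^2$, then
$\|\bzeta_j\|\le1+\kappa\le\frac43(1+2\sigma)$, and Prop.~\ref{prop:step} gives
\[
\Delta_{j+1}\le(1-\eta_\star\mu)\Delta_j+\mu\sigma^2\le\kappa^2 .
\]
This recursion therefore holds for all $j$. Summing it gives
$\Delta_j\le(1-\eta_\star\mu)^j\kappa^2+\sigma^2/\eta_\star$, which
is~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:CJ}]
The condition $0\le\rho<\frac{1-4\delta}{31}$ forces $\delta<\frac14$ and
$\rho<\frac18$, so~\eqref{eq:par} holds, and $0<\eta\le\eta_\star\le1$. It also
gives $\log(1/\delta)>1$, so~\eqref{eq:sampleCJ} with a large enough constant
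implies~\eqref{eq:sample}. The step sizes are admissible because $M\le m$ and
$(1+2\sigma/\|\bz\|)^2\le9\max(1,\sigma^2/\|\bz\|^2)$. Now (i) is~\eqref{eq:main}
with $\sigma=0$, and (ii) is~\eqref{eq:main} with $\sigma\lesssim\|\bz\|$.
\end{proof}

\end{document}
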